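\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\M}{\mathrm M}
\newcommand{\N}{\mathrm N}
\newcommand{\Q}{\mathrm Q}
\newcommand{\U}{\mathrm U}
\newcommand{\cL}{\mathcal L}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sc}{\operatorname{Sc}}

\begin{document}

\title{Matroid valuations without categorifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no coefficient of positive degree of the Kazhdan--Lusztig polynomial of a matroid is the dimension of a valuative functor, in any rank where it can be nonzero and on any ground set of corank at least four. In particular, the intersection cohomology stalk of a matroid cannot be made into a categorical valuative invariant. We prove analogous statements for the inverse Kazhdan--Lusztig polynomial and for the Schubert coefficients indexed by almost all partitions. It follows that the positivity of these invariants is not explained by a vanishing theorem for a fixed sheaf on the stellahedral variety. The obstructions come from configurations of subspaces attached to splits of the hypersimplex.
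\end{abstract}

\maketitle

\section{Introduction}

Let $E=\{1,\dots,n\}$, and write $P(\M)\subseteq\RR^E$ for the base polytope of a matroid $\M$ on $E$. An invariant of matroids is \emph{valuative} if it respects the linear relations among the indicator functions of base polytopes. Eur, Huh, and Larson identified the valuative group of matroids on $E$ with the homology of the stellahedral variety $X_E$, and also with its $K$-group \cite[Theorem 1.5 and Section 7.1]{EHL}. Let $\cL_\M$ be the line bundle on $X_E$ defined by the independence polytope of $\M$. Since the Euler pairing on $X_E$ is perfect, their theorem implies that every integer-valued valuative invariant has the form
\begin{equation}\label{eq:chi}
\M\longmapsto \chi(X_E,\,\xi\cdot[\cL_\M])
\end{equation}
for a unique $\xi\in K(X_E)$.

For a nonnegative invariant, one would like this Euler characteristic to be the dimension of a vector space, and the valuative relations to come from exact sequences. Elias, Miyata, Proudfoot, and Vecchi formalized this in their theory of categorical valuative invariants \cite{EMPV}. We use a weakened form of their definition.

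For matroids of the same rank on $E$, we draw an arrow $\M\to\N$, called a \emph{weak map}, when $P(\N)\subseteq P(\M)$. A \emph{split} of $\M$ is a hyperplane that cuts $P(\M)$ into two base polytopes $P(\M^+)$ and $P(\M^-)$ of the same dimension as $P(\M)$. We write $P(\M^0)$ for their common facet. If $\M$ is loopless, then so are $\M^+$, $\M^-$, and $\M^0$.

\begin{definition}\label{def:functor}
Let $\Phi$ be a functor from loopless rank $r$ matroids on $E$, with weak maps, to finite-dimensional vector spaces over a field. We say that $\Phi$ is \emph{valuative} if, for every split, the sequence
\[
0\longrightarrow\Phi(\M)\longrightarrow\Phi(\M^+)\oplus\Phi(\M^-)\longrightarrow\Phi(\M^0)\longrightarrow0
\]
is exact, where the map to $\Phi(\M^0)$ is the difference of the two induced maps. A function $f$ on rank $r$ matroids on $E$ is \emph{categorifiable} if there are a valuative functor $\Phi$ and a positive integer $m$ such that $\dim\Phi(\M)=m\,f(\M)$ for all loopless $\M$.
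\end{definition}

The definition in \cite{EMPV} asks for an exact complex for every matroid subdivision. Definition~\ref{def:functor} involves only splits, requires no compatibility with permutations of $E$, and allows any field and any multiple of $f$. Each of these relaxations strengthens a nonexistence statement.

The Poincar\'e polynomial, the Chow polynomial, and the augmented Chow polynomial are categorified in \cite{EMPV}. For the Kazhdan--Lusztig polynomial $P_\M(t)$ of \cite{EPW}, that paper lifts a two-variable extension instead of the polynomial itself. The polynomial is valuative \cite{AS}, and its coefficients are the dimensions of the graded pieces of a stalk of the intersection cohomology module of $\M$ \cite{BHMPW}. It is therefore natural to look for maps between these stalks that make them a valuative functor. Our first theorem says that no such maps exist.

\begin{theorem}\label{thm:KL}
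Let $i\ge1$, $r\ge 2i+1$, and $n\ge r+4$. The coefficient of $t^i$ in $P_\M(t)$ is not categorifiable on rank $r$ matroids on $E$. The same holds for the inverse Kazhdan--Lusztig polynomial.
\end{theorem}

The condition on $r$ cannot be weakened, because these coefficients vanish when $r\le 2i$. We deduce the theorem from a linear inequality satisfied by the dimensions of valuative functors. Its role is similar to that of Ingleton's inequality for realizable matroids \cite{Ing}.

To state it, let $\Delta=P(\U_{r,E})$ be the hypersimplex, and write $x(S)=\sum_{e\in S}x_e$. Fix $q$ with $3\le q\le\min(r,n-r)$, and set
\[
T_0=\{1,\dots,r\},\qquad T_j=(T_0\setminus j)\cup\{r+j\}\quad\text{for }1\le j\le q.
\]
Define matroids $\N_0,\dots,\N_q$ and $\Q_1,\dots,\Q_q$ by
\begin{align*}
P(\N_j)&=\{x\in\Delta\mid x(T_j)\ge r-1\},\\
P(\Q_j)&=\{x\in\Delta\mid x(T_0\cap T_j)\ge r-2,\ x(T_0\cup T_j)\ge r-1\}.
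\end{align*}

\begin{theorem}\label{thm:ineq}
If $f$ is categorifiable and vanishes on loopless disconnected matroids, then
\[
\sum_{j=1}^q\big(f(\N_0)+f(\N_j)-f(\Q_j)\big)\le f(\N_0).
\]
\end{theorem}

For the linear Kazhdan--Lusztig coefficient with $r=q=3$ and $n=6$, we have $f(\N_j)=2$ and $f(\Q_j)=3$. The inequality would then read $3\le2$.

We next consider Schubert coefficients. Let $\underline{\mathcal S}_\M$ be the tautological subbundle class of $\M$ on the permutohedral variety $\underline X_E$ \cite{BEST}. For a partition $\lambda$ of $n-1$, set
\[
d_\lambda(\M)=\int_{\underline X_E}s_\lambda(\underline{\mathcal S}_\M^\vee),
\]
where the Schur function $s_\lambda$ is evaluated at the Chern roots. If $\M$ is connected and realizable, these integers express the class of the associated torus orbit closure in the Schubert basis of the Grassmannian. Their nonnegativity for all matroids, conjectured by Berget and Fink \cite[Conjecture 9.13]{BF}, was proved by Larson and Stapledon \cite[Corollary 1.10]{LS}.

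We say that $\lambda$ has a \emph{large corner} if $\mu_j=\mu_{j+1}\ge\mu_{j+2}+3$ for some $j$, where $\mu$ is $\lambda$ or its conjugate, padded with zeros. For example, every rectangle containing $(3,3)$ or $(2,2,2)$ has a large corner.

\begin{theorem}\label{thm:Schubert}
If $\lambda$ has a large corner, then there is a rank $r$ in which $d_\lambda$ is not categorifiable. The proportion of partitions of $n-1$ with a large corner tends to $1$ as $n\to\infty$.
\end{theorem}

Exact sequences of line bundles attached to polytopes have been used to study the derived category of $X_E$; see Sanchez \cite{San}. The simplest such sequences give the following consequence for \eqref{eq:chi}.

\begin{corollary}\label{cor:sheaf}
Let $f$ be one of the invariants that are not categorifiable in rank $r$ by Theorem~\ref{thm:KL} or Theorem~\ref{thm:Schubert}, and let $m$ be a positive integer. There is no bounded complex $\mathcal F$ of coherent sheaves on $X_E$ such that
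\[
\dim H^0(X_E,\mathcal F\otimes\cL_\M)=m\,f(\M)\quad\text{and}\quad H^j(X_E,\mathcal F\otimes\cL_\M)=0\ \text{ for } j\ne0
\]
for all loopless rank $r$ matroids $\M$ on $E$.
\end{corollary}

\begin{remark}
These results fall short of deciding two positivity problems that motivate them: the $K$-theoretic positivity conjecture of \cite{BF}, and the monotonicity of Kazhdan--Lusztig coefficients under weak maps. They show that neither problem can be approached by categorifying all of the coefficients in question.
\end{remark}

We prove Theorem~\ref{thm:ineq} in Section~\ref{sec:splits}, Theorem~\ref{thm:KL} in Section~\ref{sec:KL}, Theorem~\ref{thm:Schubert} in Section~\ref{sec:Schubert}, and Corollary~\ref{cor:sheaf} in Section~\ref{sec:sheaves}.

\subsection*{Notation}
We identify a matroid with its base polytope when applying a functor or an invariant. Recall that $\M$ is connected if and only if $\dim P(\M)=n-1$. If we impose integer upper and lower bounds on $x(S)$, for $S$ in a family of pairwise disjoint sets, then the resulting subset of $\Delta$ is empty or is the base polytope of a generalized partition matroid. After replacing a set by its complement where necessary, this applies to each region of $\Delta$ used below.

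\section{Splits of the hypersimplex}\label{sec:splits}

\subsection{Simple functors}
The invariants that we need vanish on disconnected matroids, and this turns exact sequences into direct sum decompositions.

\begin{definition}
A \emph{simple functor} is a functor $\Phi$ from connected rank $r$ matroids on $E$ to finite-dimensional vector spaces such that
\[
\Phi(\M)\longrightarrow\Phi(\M^+)\oplus\Phi(\M^-)
\]
is an isomorphism for every split of a connected matroid $\M$.
\end{definition}

For a split of a connected matroid, $\M^+$ and $\M^-$ are connected, while $\M^0$ is loopless and disconnected. Hence, if $f$ is categorifiable and vanishes on loopless disconnected matroids, then a positive multiple of $f$ is the dimension function of a simple functor.

Let $\Phi$ be a simple functor, and put $V=\Phi(\Delta)$. For a closed half-space $h$ whose boundary is a split of $\Delta$, let $\bar h$ be the opposite closed half-space, and define
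\[
K_h=\ker\big(V\to\Phi(\Delta\cap\bar h)\big).
\]

\begin{lemma}\label{lem:kernels}
Let $g$ and $h$ be half-spaces as above.
\begin{enumerate}
\item We have $V=K_h\oplus K_{\bar h}$, and $K_h$ maps isomorphically onto $\Phi(\Delta\cap h)$.
\item If $\Delta\cap g\subseteq\Delta\cap h$, then $K_g\subseteq K_h$.
\item If the boundary of $h$ is a split of $\Delta\cap g$, then $K_g\cap K_h$ injects into $\Phi(\Delta\cap g\cap h)$. If moreover $\Phi(\Delta\cap g\cap h)=0$, then $K_h\subseteq K_{\bar g}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is the defining property of $\Phi$, applied to $\Delta$.

For the second, taking closures of complements in $\Delta$ gives $\Delta\cap\bar h\subseteq\Delta\cap\bar g$. Thus $V\to\Phi(\Delta\cap\bar h)$ factors through $\Phi(\Delta\cap\bar g)$.

For the third, consider the composition
\[
V\longrightarrow\Phi(\Delta\cap g)\xrightarrow{\ \sim\ }\Phi(\Delta\cap g\cap h)\oplus\Phi(\Delta\cap g\cap\bar h).
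\]
Its kernel is $K_{\bar g}$, so it is injective on $K_g$. Its second component factors through $\Phi(\Delta\cap\bar h)$, and therefore vanishes on $K_h$. Both assertions follow.
\end{proof}

\subsection{The inequality}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
After scaling $f$, we may assume that it agrees on connected matroids with the dimension function of a simple functor $\Phi$. Let $h_j=\{x(T_j)\ge r-1\}$ and $K_j=K_{h_j}$ for $0\le j\le q$. By Lemma~\ref{lem:kernels}(1), we have $\dim K_j=f(\N_j)$.

We first check that the sum $K_1+\dots+K_q$ is direct. For distinct $j,k\ge1$, the set $T_j\cap T_k$ has $r-2$ elements. Hence every $x\in\Delta$ satisfies
\[
x(T_j)+x(T_k)=x(T_j\cup T_k)+x(T_j\cap T_k)\le 2r-2.
\]
This gives $\Delta\cap h_j\subseteq\Delta\cap\bar h_k$, so $K_j\subseteq K_{\bar h_k}$. The projection of $V$ onto $K_k$ along $K_{\bar h_k}$ thus kills every $K_j$ with $j\ne0,k$, and the sum is direct.

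Now fix $j\ge1$, and consider
\[
g=\{x(T_0\cap T_j)\ge r-2\},\qquad h=\{x(T_0\cup T_j)\ge r-1\}.
\]
The sets $T_0\cap T_j$, $\{j,r+j\}$, and $E\setminus(T_0\cup T_j)$ partition $E$, and have sizes $r-1$, $2$, and at least $2$. There are points in the relative interior of $\Delta$ whose coordinate sums on these three sets are
\[
(r-\tfrac53,\ 1,\ \tfrac23)\qquad\text{and}\qquad(r-\tfrac53,\ \tfrac13,\ \tfrac43).
\]
Both lie strictly inside $g$, and they lie strictly on opposite sides of the boundary of $h$. So that boundary is a split of $\Delta\cap g$, and Lemma~\ref{lem:kernels}(3) gives
\[
\dim(K_g\cap K_h)\le f(\Q_j).
\]
Since all coordinates lie in $[0,1]$, both $\Delta\cap h_0$ and $\Delta\cap h_j$ are contained in $g\cap h$. By Lemma~\ref{lem:kernels}(2), we have $K_0+K_j\subseteq K_g\cap K_h$. Therefore
\[
\dim(K_0\cap K_j)\ge f(\N_0)+f(\N_j)-f(\Q_j).
\]
The subspaces $K_0\cap K_1,\dots,K_0\cap K_q$ of $K_0$ are independent, so summing over $j$ proves the theorem.
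\end{proof}

\section{Kazhdan--Lusztig polynomials}\label{sec:KL}

For a loopless matroid $\M$, let $c_i(\M)$ be the coefficient of $t^i$ in $P_\M(t)$. Set $\tau(\M)=c_i(\M)$ if $\M$ has odd rank $2i+1$, and $\tau(\M)=0$ if the rank is even. We use three known results.
\begin{enumerate}
\item[(a)] The polynomial $P_\M(t)$ depends only on the simplification of $\M$, is multiplicative under direct sums, and equals $1$ for Boolean matroids. Its degree is less than $\rk(\M)/2$ when the rank is positive \cite{EPW}.
\item[(b)] For $0\le j<d/2$, we have $c_j(\U_{d,d+1})=\frac1{j+1}\binom{d-j-1}{j}\binom{d+1}{j}$ \cite{PWY}.
\item[(c)] If $\M$ is simple of rank $r$ and $e$ is not a coloop, then
\[
P_\M(t)=P_{\M\setminus e}(t)-tP_{\M/e}(t)+\sum_F\tau\big(\M/(F\cup e)\big)\,t^{(r-\rk F)/2}P_{\M|F}(t),
\]
where $F$ ranges over the flats not containing $e$ for which $F\cup e$ is also a flat \cite{BV}.
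\end{enumerate}
Write $C_i=\frac1{i+1}\binom{2i}{i}$ for the Catalan numbers.

\begin{lemma}\label{lem:catalan}
If $r=2i+1$ with $i\ge1$, then $c_i(\N_j)=C_{i+1}$ and $c_i(\Q_j)=2C_{i+1}-C_i$.
\end{lemma}

\begin{proof}
The polytope $P(\N_j)$ is cut out of $\Delta$ by $x(E\setminus T_j)\le1$. So the simplification of $\N_j$ is $\U_{r,r+1}$, and the first formula follows from (b).

The polytope $P(\Q_j)$ is cut out by
\[
x\big(E\setminus(T_0\cup T_j)\big)\le1\qquad\text{and}\qquad x\big(E\setminus(T_0\cap T_j)\big)\le2.
\]
Its simplification $\Q$ has ground set $A\sqcup\{e,e',e''\}$ with $|A|=r-1$. The bases of $\Q$ are the $r$-element sets that do not contain $\{e,e',e''\}$. We apply (c) to $\Q$ and $e$. The deletion is $\U_{r,r+1}$, and the contraction simplifies to $\U_{r-1,r}$.

Suppose that $F$ occurs in the sum. If $F$ contained $e'$ or $e''$, then it would contain both, because $F\cup e$ is a flat. It would then contain $e$, because $F$ is a flat. Hence $F\subseteq A$, and $P_{\Q|F}(t)=1$. Only the singletons $F=\{a\}$ contribute to the coefficient of $t^i$. All $2i$ of them occur in the sum, and $\Q/\{a,e\}$ has the same simplification as $\U_{r-2,r-1}$. Using (b), we find
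\[
c_i(\Q)=C_{i+1}-\binom{2i+1}{i-1}+2i\,C_i.
\]
Finally,
\[
C_{i+1}+\binom{2i+1}{i-1}=\frac{2(2i+1)}{i+2}\,C_i+\frac{i(2i+1)}{i+2}\,C_i=(2i+1)\,C_i,
\]
which gives the second formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KL}]
Adding a coloop preserves weak maps and splits, and does not change $P_\M(t)$ or the corank. We may therefore assume that $r=2i+1$.

In this rank, $c_i$ vanishes on loopless disconnected matroids. Indeed, by (a), the Kazhdan--Lusztig polynomial of a direct sum of two loopless matroids of positive rank has degree at most $(r-2)/2$.

Suppose that $c_i$ is categorifiable, and take $q=\min(r,4)$. Theorem~\ref{thm:ineq} and Lemma~\ref{lem:catalan} give
\[
q\,C_i\le C_{i+1}=\frac{4i+2}{i+2}\,C_i.
\]
For $i=1$, this says $3\le2$. For $i\ge2$, it says $4\le(4i+2)/(i+2)$. Both are false.

The inverse Kazhdan--Lusztig polynomial $Q_\M(t)$ also has the properties in (a), and for loopless $\M$ of positive rank it satisfies
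\[
\sum_{F}(-1)^{\rk F}Q_{\M|F}(t)P_{\M/F}(t)=0,
\]
where the sum is over all flats \cite{GX}. In rank $2i+1$, the terms with $F\neq\emptyset,E$ have degree less than $i$. So $P_\M(t)$ and $Q_\M(t)$ have the same coefficient of $t^i$, and the same argument applies.
\end{proof}

\section{Schubert coefficients}\label{sec:Schubert}

\subsection{A generating function}
For a matroid $\M$ on $E$, define the symmetric function
\[
\Sc(\M)=\sum_{\lambda\vdash n-1}d_\lambda(\M)\,s_\lambda.
\]
We need its values on a few polytopes, and its behavior under products and duality. Formulas in terms of descents of tableaux go back to Klyachko for uniform matroids \cite{Kly}, and were developed for snake and lattice path matroids in \cite{HSVV}. We include a short derivation of what we use.

Let $P$ be a lattice polytope in a hyperplane $x(E)=\text{constant}$, and give the hyperplane the measure in which its lattice has covolume one. By Brion's formula \cite{Bri}, there is a finite expansion
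\[
\int_Pe^{\langle t,x\rangle}dx=\sum_{v\in\ZZ^E}R_{P,v}(t)\,e^{\langle t,v\rangle},
\]
where the $R_{P,v}$ are rational functions of $t=(t_e)_{e\in E}$. The expansion is unique, since the exponentials are linearly independent over the rational functions. Let $H(z)=\sum_{k\ge0}h_kz^k$, where $h_k$ is the complete symmetric function, and put
\[
\Psi(P)=\sum_vR_{P,v}(t)\prod_{e\in E}H(t_e)^{v_e}.
\]
We grade this series by the degree of its symmetric functions. By uniqueness, $\Psi$ is additive over tilings by lattice polytopes, and vanishes when $\dim P<n-1$. A lattice translation multiplies $\Psi$ by a series whose degree zero term is $1$.

For an ordering $w$ of $E$, let $B_w$ be the lexicographically first basis of $\M$. Brion's formula for polytopes with the permutohedral normal fan extends to their deformations by continuity, and gives
\[
\Psi(P(\M))=\sum_w\frac{\prod_{e\in B_w}H(t_e)}{(t_{w_1}-t_{w_2})\cdots(t_{w_{n-1}}-t_{w_n})}.
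\]
By the Cauchy identity and localization on $\underline X_E$, the coefficient of $s_\mu$ on the right is the equivariant integral of $s_\mu(\underline{\mathcal S}_\M^\vee)$; see \cite{BEST}. Thus
\[
\Psi(P(\M))=\Sc(\M)+(\text{terms of degree greater than }n-1).
\]
For any $P$ such that $\Psi(P)$ has no terms of degree less than $n-1$, we write $\Sc(P)$ for its term of degree $n-1$. It is invariant under lattice translations. In particular, $d_\lambda$ vanishes on disconnected matroids.

\begin{lemma}\label{lem:Sc}
The following hold.
\begin{enumerate}
\item If $\M$ and $\N$ are matroids whose ground sets share exactly one element, then $\Sc(P(\M)+P(\N))=\Sc(\M)\Sc(\N)$.
\item We have $d_\lambda(\M^\perp)=d_{\lambda'}(\M)$, where $\M^\perp$ is the dual matroid and $\lambda'$ is the conjugate partition.
\item For $0<r<n$, the hypersimplex is tiled by lattice polytopes $\Delta_D$, indexed by the $(r-1)$-element subsets $D$ of $\{1,\dots,n-2\}$, on whose relative interiors
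\[
\lfloor x_1+\dots+x_k\rfloor=|\{d\in D\mid d<k\}|\qquad\text{for }1\le k<n.
\]
The coefficient of $s_\lambda$ in $\Sc(\Delta_D)$ is the number of standard Young tableaux of shape $\lambda$ with descent set $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
When two ground sets share exactly one element, addition identifies the product of their lattices of sum-zero vectors with the corresponding lattice for the union. So the exponential integral is multiplicative for Minkowski sums of this kind, and so is $\Psi$. This proves (1).

For (2), note that $P(\M^\perp)$ is a translate of $-P(\M)$, and that $R_{-P,-v}(t)=R_{P,v}(-t)$. Since $H(z)^{-1}=\sum_ke_k(-z)^k$, the series $\Psi(-P)$ is obtained from $\Psi(P)$ by negating $t$ and replacing each $h_k$ by the elementary symmetric function $e_k$. The latter operation sends $s_\lambda$ to $s_{\lambda'}$.

For (3), use the coordinates $y_k=x_1+\dots+x_k$, for $1\le k<n$, on the hyperplane $x(E)=0$. Let $R_D$ be the closure of the set of $y\in(0,1)^{n-1}$ with $y_k>y_{k+1}$ for $k\in D$ and $y_k<y_{k+1}$ for $k\notin D$.

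For a general point of $\Delta$, the integer part of $x_1+\dots+x_k$ starts at $0$ for $k=1$ and ends at $r-1$ for $k=n-1$. It increases by one exactly when the fractional part decreases. Hence $\Delta$ is tiled by lattice translates $\Delta_D$ of the $R_D$ with $|D|=r-1$. This is Stanley's tiling \cite{Sta}.

Let $(\alpha_1,\dots,\alpha_\ell)$ be the composition of $n-1$ whose proper partial sums form $D$. The union of the $R_{D'}$ with $D'\subseteq D$ is a translate of
\[
P(\U_{1,F_1})+\dots+P(\U_{1,F_\ell}),
\]
where $F_1,\dots,F_\ell$ are consecutive intervals of sizes $\alpha_1+1,\dots,\alpha_\ell+1$ that overlap at their endpoints. We have $\Sc(\U_{1,F})=h_{|F|-1}$, because $\underline{\mathcal S}^\vee_{\U_{1,F}}$ is the pullback of $\mathcal O(1)$ under a birational map to projective space. By multiplicativity,
\[
\sum_{D'\subseteq D}\Psi(R_{D'})=h_{\alpha_1}\cdots h_{\alpha_\ell}+(\text{terms of higher degree}).
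\]
The coefficient of $s_\lambda$ in $h_{\alpha_1}\cdots h_{\alpha_\ell}$ counts the standard tableaux of shape $\lambda$ whose descent set is contained in $D$. Inclusion--exclusion finishes the proof.
\end{proof}

\subsection{Seven elements in rank three}

\begin{proposition}\label{prop:33}
For $r=3$ and $n=7$, no positive multiple of $d_{(3,3)}$ is the dimension function of a simple functor.
\end{proposition}

\begin{proof}
The five standard tableaux of shape $(3,3)$ have descent sets
\[
\{3\},\quad\{1,4\},\quad\{2,4\},\quad\{2,5\},\quad\{1,3,5\}.
\]
For a two-element set $A\subseteq E$, let $g_A=\{x(A)\ge1\}$. The tile $\Delta_D$ lies in $g_{12}$ if $1\in D$, and in $\bar g_{12}$ otherwise. It lies in $g_{67}$ if $5\in D$, and in $\bar g_{67}$ otherwise. Since $d_\lambda$ is invariant under permutations of $E$, Lemma~\ref{lem:Sc}(3) gives
\[
d_{(3,3)}(\Delta)=3,\qquad d_{(3,3)}(\Delta\cap g_A)=1,\qquad d_{(3,3)}(\Delta\cap g_A\cap g_B)=0
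\]
for all disjoint pairs $A$ and $B$.

Suppose that $\Phi$ is a simple functor of dimension $m\,d_{(3,3)}$ with $m>0$. Write $K_A=K_{g_A}$ and $L_A=K_{\bar g_A}$. By Lemma~\ref{lem:kernels}(1),
\[
V=K_A\oplus L_A,\qquad\dim K_A=m,\qquad\dim L_A=2m.
\]
For disjoint $A$ and $B$, the boundary of $g_A$ is a split of $\Delta\cap g_B$. Lemma~\ref{lem:kernels}(3) then gives $K_A\subseteq L_B$, and in particular $K_A\cap K_B=0$. Comparing dimensions, we get
\[
L_C=K_A\oplus K_B\qquad\text{whenever $A$, $B$, and $C$ are pairwise disjoint.}
\]
If two pairs $C$ and $C'$ share an element, then the remaining four elements of $E$ form two pairs $A$ and $B$ disjoint from both. So $L_C=L_{C'}$, and it follows that $L_C$ does not depend on $C$. But then
\[
K_{12}\subseteq L_{34}=L_{12},
\]
which forces $m=0$.
\end{proof}

\subsection{Removing rows and columns}
Call a partition $\lambda$ \emph{liftable} if, in every rank, some positive multiple of $d_\lambda$ is the dimension function of a simple functor. The field is allowed to depend on the rank.

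\begin{remark}\label{rem:length}
Lemma~\ref{lem:kernels} and Proposition~\ref{prop:33} use only kernels, sums, intersections, and additivity of dimension. They remain valid for functors to finite-length modules over a ring, with length in place of dimension. For the rest of this section we allow such functors in the definition of liftability. This lets us form direct sums of functors defined over different rings, by viewing them as functors to modules over the product.
\end{remark}

\begin{lemma}\label{lem:remove}
Let $\mu$ be a nonempty partition obtained from a liftable partition $\lambda$ by deleting its first row or its first column. Then $\mu$ is liftable.
\end{lemma}

\begin{proof}
Matroid duality preserves connectedness, weak maps, and splits. By Lemma~\ref{lem:Sc}(2), liftability is therefore preserved by conjugation, and it suffices to treat the first row.

Let $E'$ be a set of size $|\mu|+1$, and fix $e\in E'$. Let $F$ be a set of size $\lambda_1+1$ with $F\cap E'=\{e\}$. For a connected matroid $\M$ of rank $r$ on $E'$, consider
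\[
\widetilde P(\M)=P(\M)+P(\U_{1,F}).
\]
The coordinate $x_e$ ranges over $[0,2]$ on this polytope, and all other coordinates lie in $[0,1]$. The intersection of a lattice generalized permutohedron with a lattice translate of the unit cube is, when nonempty, a translate of a base polytope; compare \cite[Lemma 7.3]{EHL}. So the hyperplane $x_e=1$ cuts $\widetilde P(\M)$ into translates of the base polytopes of two connected matroids $\M_{\rm s}$ and $\M_{\rm p}$ on $E'\cup F$, of ranks $r+1$ and $r$. They are the series and parallel connections of $\M$ with $\U_{1,F}$.

Both constructions preserve weak maps. They also preserve splits. Indeed, a split of $\M$ supports a facet of $P(\M^+)$, so it has an equation $x(S)=k$. Replacing $S$ by its complement if necessary, we may assume that $e\notin S$. The same equation then cuts $\widetilde P(\M)$ into $\widetilde P(\M^+)$ and $\widetilde P(\M^-)$. Hence it cuts $\M_{\rm s}$ into the connected matroids $(\M^\pm)_{\rm s}$, and likewise for $\M_{\rm p}$.

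Choose simple functors $\Phi_{r+1}$ and $\Phi_r$ for multiples of $d_\lambda$ in ranks $r+1$ and $r$. After taking direct powers, we may assume that both multiples equal $m$. Then
\[
\M\longmapsto\Phi_{r+1}(\M_{\rm s})\oplus\Phi_r(\M_{\rm p})
\]
is a simple functor. By Lemma~\ref{lem:Sc}(1), its length is $m$ times the coefficient of $s_\lambda$ in
\[
\Sc(\M_{\rm s})+\Sc(\M_{\rm p})=h_{\lambda_1}\Sc(\M).
\]
A horizontal strip of size $\lambda_1$ removed from $\lambda$ must consist of the last box of each column, and its removal leaves $\mu$. By Pieri's rule, the coefficient is $d_\mu(\M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Schubert}]
If $d_\lambda$ is categorifiable in every rank, then $\lambda$ is liftable. After conjugating, we may assume that $\lambda_j=\lambda_{j+1}\ge\lambda_{j+2}+3$. Deleting the first $j-1$ rows and then the first $\lambda_j-3$ columns leaves $(3,3)$. This partition is liftable by Lemma~\ref{lem:remove}, contradicting Proposition~\ref{prop:33} and Remark~\ref{rem:length}.

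It remains to bound the number $u(N)$ of partitions of $N$ with no large corner. In such a partition, there is no $k$ for which the parts $3k-2$, $3k-1$, $3k$ have multiplicities $0$, $0$, $2$. For $0<z<1$, this gives
\[
u(N)\le z^{-N}\prod_{j\ge1}\frac1{1-z^j}\ \prod_{k\ge1}\Big(1-z^{6k}(1-z^{3k-2})(1-z^{3k-1})(1-z^{3k})\Big).
\]
Take $z=e^{-\epsilon}$ with $\epsilon=\pi/\sqrt{6N}$. The first product is at most $e^{\pi^2/(6\epsilon)}$. In the second, all factors lie in $[0,1]$, and those with $\sqrt N\le k\le2\sqrt N$ are bounded above by a constant less than $1$. Hence
\[
u(N)\le e^{\pi\sqrt{2N/3}-c\sqrt N}
\]
for some $c>0$ and all large $N$. By the Hardy--Ramanujan formula, the total number of partitions of $N$ is asymptotic to $e^{\pi\sqrt{2N/3}}/(4\sqrt3\,N)$. The ratio tends to zero.
\end{proof}

\section{Sheaves on the stellahedral variety}\label{sec:sheaves}

In the notation of \cite[Section 3]{EHL}, the variety $X_E$ has a torus-invariant divisor $D_S$ for each proper subset $S$ of $E$, and
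\[
\cL_\M=\mathcal O_{X_E}\Big(\sum_{S\subsetneq E}\rk_\M(E\setminus S)\,D_S\Big).
\]
The sets $S$ whose divisors meet a given affine toric chart form a chain. We regard $\cL_\M$ as a subsheaf of the sheaf of rational functions. A weak map $\M\to\N$ satisfies $\rk_\N\le\rk_\M$, and so gives an inclusion $\cL_\N\subseteq\cL_\M$. The next lemma is an instance of a standard exact sequence for polytopes; see for example \cite{San}.

\begin{lemma}\label{lem:exact}
For every split of $\M$, the sequence
\[
0\longrightarrow\cL_{\M^0}\longrightarrow\cL_{\M^+}\oplus\cL_{\M^-}\longrightarrow\cL_\M\longrightarrow0
\]
is exact, where the maps are $s\mapsto(s,-s)$ and addition.
\end{lemma}

\begin{proof}
Fix an affine toric chart. Order $E$ so that $E\setminus S$ is an initial segment whenever $D_S$ meets the chart. The ranks of initial segments are determined by the lexicographically first basis, so this basis determines the line bundle on the chart.

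Choose a linear functional whose coefficients strictly decrease along the order. On any base polytope, its unique maximizer is the vertex of the lexicographically first basis. We may assume that the maximizer $v$ on $P(\M)$ lies in $P(\M^+)$. Then $\cL_{\M^+}=\cL_\M$ on the chart.

Let $v'$ be the maximizer on $P(\M^-)$. The segment from $v'$ to $v$ meets $P(\M^0)$ at a point where the functional is at least as large as at $v'$. By uniqueness, that point is $v'$. Thus $\cL_{\M^0}=\cL_{\M^-}$ on the chart, and the sequence is exact there.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sheaf}]
Suppose that $\mathcal F$ exists. The sequence of Lemma~\ref{lem:exact} consists of vector bundles, so it stays exact after tensoring with $\mathcal F$. By the vanishing hypothesis, the associated long exact sequence reduces to a short exact sequence in degree zero. Dualizing, we see that
\[
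\Phi(\M)=H^0(X_E,\mathcal F\otimes\cL_\M)^*
\]
is a valuative functor of dimension $m\,f$. This contradicts the choice of $f$.
\end{proof}

\end{document}
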